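\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for small noise large deviations of It\^o processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
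\maketitle

\begin{abstract}
We study the small noise limit of It\^o equations whose predictable coefficients converge to continuous, possibly degenerate limits. No uniqueness is assumed, either for the stochastic equations or for the controlled limit equation. We determine all rate functions that can occur, and deduce a deterministic condition that is necessary and sufficient for the large deviation principle to hold for every approximating family. The condition is verified for degenerate chains with H\"older drift and reduced to an integral test for scalar diffusions. We also exhibit a strongly well-posed diffusion that satisfies no large deviation principle.
\end{abstract}

\section{Introduction}

Consider the It\^o equation with small noise
\begin{equation}\label{IntroSDE}
dX^\epsilon_t=b(X^\epsilon_t)\,dt+\sqrt\epsilon\,\s(X^\epsilon_t)\,dW_t,\qquad X^\epsilon_0=x,
\end{equation}
on a finite interval $[0,T]$. According to Freidlin-Wentzell theory, its rare events are governed by the controlled equation
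\begin{equation}\label{IntroODE}
\dot\phi_t=b(\phi_t)+\s(\phi_t)f_t,\qquad \phi_0=x,
\end{equation}
through the action $I(\phi)$, the least value of $\frac12\int_0^T|f_t|^2dt$ among the controls $f$ for which $\phi$ solves \eqref{IntroODE}. Recall that $\{X^\epsilon\}$ satisfies the \emph{large deviation principle} with a lower semicontinuous rate function $J\ge0$ if
\[
\liminf_{\epsilon\to0}\epsilon\log\Prb(X^\epsilon\in O)\ge-\inf_OJ,\qquad
\limsup_{\epsilon\to0}\epsilon\log\Prb(X^\epsilon\in A)\le-\inf_AJ
\]
for all open sets $O$ and closed sets $A$ of paths. The rate function is \emph{good} if it has compact sublevel sets.

The principle with $J=I$ is classical for bounded, uniformly continuous coefficients when $\s$ is uniformly non-degenerate \citep{FW}, and for Lipschitz coefficients when it is not \citep{DZ,BC}. \citet[Theorem~2.1]{CF} treat coefficients $b_\epsilon$, $\s_\epsilon$ that depend on $\epsilon$ and on the past of the trajectory. They make six assumptions: continuity of the limit coefficients in the path, uniformly in time (H1); uniform convergence of $b_\epsilon$, $\s_\epsilon$ (H2); strong existence and pathwise uniqueness (H3); unique solvability of the controlled limit equation for every control (H4); weak continuity of its solution map (H5); and tightness and a moment bound for the controlled stochastic equations (H6). For parabolic equations with locally Lipschitz coefficients, \citet{TV} have recently shown that global well-posedness makes separate assumptions on the controlled stochastic equations unnecessary.

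The serious restriction is H4, which fails already for $\s(y)=\sqrt{|y|}$ and $b=0$. Several sufficient conditions can take its place. One is that every path of finite action can be approximated by paths that are singled out by their controls; see \citet{DRYZ}, \citet{CDD} and, for an abstract version, \citet{JP}. Another is ellipticity, which \citet{FT} use to construct corrective controls for fractional noise. For Markov processes there is the comparison principle for the associated Hamilton-Jacobi equation \citep{FK}. The work closest to ours is \citet{Pu}. Under continuity and growth conditions on predictable coefficients, he shows that every large deviation limit point solves an idempotent It\^o equation, so that Luzin weak uniqueness for that equation implies the large deviation principle.

Here we give a condition that is also necessary, and we describe what happens when it fails. Call $\Gamma$ a \emph{causal solution map} if it selects a solution $\Gamma f$ of the controlled limit equation for each control $f$ without using the future of $f$. Suppose that $I$ is good and has a zero. Theorem~\ref{ThAll} states that the rate functions produced by approximations of $b$, $\s$ are exactly the lower semicontinuous envelopes of the functions
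\[
\phi\mapsto\inf\Bigl\{c(\Gamma)+\frac12\int_0^T|f_t|^2dt:\ \Gamma f=\phi\Bigr\},\qquad c\ge0,\quad\inf c=0.
\]
Theorem~\ref{ThLDP} deduces that all approximations satisfy the large deviation principle if and only if every path of finite action can be tracked by feedback at almost optimal cost. In particular, the theorem of \citet{CF} holds for arbitrary weak solutions, without H3, H5 and H6, and with H4 replaced by a condition that cannot be weakened. Like theirs, our condition involves only the limit coefficients, and it is optimal in that sense; an individual family may satisfy the principle even though the condition fails.

To show that every limit point has the stated form we follow Puhalskii's method of exponential tightness and identification of limits. The main new step is the converse, in which a causal solution map, possibly discontinuous and non-measurable, is realized by well-posed stochastic equations. The passage from causal maps to feedback is an alternative theorem of the kind familiar from differential games \citep{KS}.

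Section~\ref{SectLDP} contains the two general theorems and their proofs. In Section~\ref{SectHoelder} we verify the condition for degenerate chains with H\"older continuous drift. In Section~\ref{SectScalar} we turn it into an integral test for scalar diffusions. Section~\ref{SectCounter} shows that without any such condition the large deviation principle can fail for every rate function, even for a strongly well-posed equation of the form \eqref{IntroSDE}. Two deterministic lemmas are proved in the appendix.

\section{General large deviation criterion}\label{SectLDP}

Fix $d,m\in\N$, $T>0$ and $x\in\R^d$. On $\W^d\doteq\mathbf C([0,T],\R^d)$ put $\|\phi\|_t\doteq\sup_{s\le t}|\phi_s|$ and use the norm $\|\phi\|\doteq\|\phi\|_T$. The delayed path $D_h\phi$ is $t\mapsto\phi_{(t-h)\vee0}$. A \emph{control} is an element $f$ of $L^2=L^2([0,T];\R^m)$, and we write
\[
\hat f_t\doteq\int_0^tf_s\,ds,\qquad \En(f)\doteq\frac12\int_0^T|f_s|^2ds.
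\]
A map on $[0,T]\times\W^d$ is \emph{predictable} if it is Borel and takes the same value at $(t,\phi)$ and at $(t,\phi_{\cdot\wedge t})$. Let $b$, $\s$ be predictable with values in $\R^d$ and $\R^{d\times m}$. We say that $\mu\in L^1[0,T]$ \emph{dominates} $(b,\s)$ on $U\subset\W^d$ if $|b(t,\phi)|+|\s(t,\phi)|^2\le\mu(t)$ for all $t$ and all $\phi\in U$.

A family $\{X^\epsilon\}_{\epsilon>0}$ is \emph{admissible} if each $X^\epsilon$ is a weak solution on $[0,T]$ of an equation
\begin{equation}\label{SDE}
dX^\epsilon_t=b_\epsilon(t,X^\epsilon)\,dt+\sqrt\epsilon\,\s_\epsilon(t,X^\epsilon)\,dW_t,\qquad X^\epsilon_0=x_\epsilon,
\end{equation}
with predictable coefficients, where $x_\epsilon\to x$,
\begin{equation}\label{Conv}
\|b_{\epsilon_n}(\cdot,\phi_n)-b(\cdot,\phi)\|_{L^1}+\|\s_{\epsilon_n}(\cdot,\phi_n)-\s(\cdot,\phi)\|_{L^2}\to0
\end{equation}
whenever $\epsilon_n\to0$ and $\phi_n\to\phi$, and every path has a neighborhood on which a single $\mu$ dominates $(b_\epsilon,\s_\epsilon)$ for all small $\epsilon$.

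Let $\Sol(f)$ be the set of solutions $\phi\in\W^d$ of
\begin{equation}\label{Skel}
\phi_t=x+\int_0^tb(s,\phi)\,ds+\int_0^t\s(s,\phi)f_s\,ds,
\end{equation}
and set, with $\inf\emptyset=\infty$,
\[
I(\phi)\doteq\inf\{\En(f):\phi\in\Sol(f)\},\qquad K_N\doteq\{I\le N\}.
\]
A \emph{causal solution map} is a map $\Gamma\colon L^2\to\W^d$ such that $\Gamma f\in\Sol(f)$ for all $f$ and, for all $t\in[0,T]$,
\begin{equation}\label{Causal}
f=g\text{ a.e.\ on }[0,t]\quad\Longrightarrow\quad\Gamma f=\Gamma g\text{ on }[0,t].
\end{equation}
No measurability is required. Let $I_\Gamma$ be the lower semicontinuous envelope of $\phi\mapsto\inf\{\En(f):\Gamma f=\phi\}$.

A \emph{sampled feedback} consists of a partition $0=t_0<\dots<t_n=T$ and a rule that prescribes the control on each interval $(t_k,t_{k+1}]$ as a function of the solution and the control on $[0,t_k]$. Its \emph{outcomes} are the pairs $(\psi,g)$ with $\psi\in\Sol(g)$ that obey the rule. We use the following conditions.

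\begin{description}
\item[C1] The map $\phi\mapsto(b(\cdot,\phi),\s(\cdot,\phi))$ is continuous from $\W^d$ into $L^1\times L^2$, and every path has a neighborhood on which $(b,\s)$ is dominated.
\item[C2] The sets $K_N$, $N\ge0$, are compact and non-empty.
\item[C3] $I_\Gamma=I$ for every causal solution map $\Gamma$.
\item[C4] If $I(\phi)<\infty$ and $r>0$, there is a sampled feedback all of whose outcomes $(\psi,g)$ satisfy $\|\psi-\phi\|<r$ and $\En(g)<I(\phi)+r$.
\end{description}

\begin{remark}\label{RemBasic}
Under C1, the relation $\phi\in\Sol(f)$ is preserved by uniform convergence of $\phi$ together with weak convergence of $f$. Hence the infimum defining $I$ is attained when finite, and $K_N$ is closed. Condition C2 then says that $I$ is a good rate function with a zero. By the usual Gronwall and Peano arguments, it holds if the coefficients have linear growth, that is, $|b(t,\phi)|+|\s(t,\phi)|\le M(1+\|\phi\|_t)$. Admissible families always exist: the equation with coefficients $b(t,D_\epsilon\phi)$, $\s(t,D_\epsilon\phi)$ can be solved step by step.
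\end{remark}

\begin{remark}\label{RemCF}
Hypothesis H1 of \citet{CF} gives $\s(\cdot,\phi)\in L^2$ and
\[
\sup_t\bigl(|b(t,\psi)-b(t,\phi)|+|\s(t,\psi)-\s(t,\phi)|\bigr)\to0\quad\text{as }\psi\to\phi.
\]
Since $\W^d$ is connected, $b(\cdot,\phi)$ is then integrable for all $\phi$ as soon as \eqref{Skel} has one solution. Thus C1 holds in their setting, and their hypothesis H2 implies admissibility.
\end{remark}

\begin{theorem}\label{ThLDP}
Grant C1. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every admissible family satisfies the large deviation principle with some good rate function.
\item[(ii)] Every admissible family satisfies the large deviation principle with rate function $I$, and $I$ is good.
\item[(iii)] Conditions C2 and C3 hold.
\item[(iv)] Conditions C2 and C4 hold.
\end{enumerate}
\end{theorem}

By Remark~\ref{RemCF}, the following special case already contains Theorem~2.1 of \citet{CF}.

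\begin{corollary}\label{CorUnique}
Grant C1, and suppose that \eqref{Skel} has exactly one solution in $\W^d$ for every control. Then (i)--(iv) hold.
\end{corollary}

Theorem~\ref{ThLDP} rests on a description of all possible rate functions. A \emph{weight} is a function $c$ from the causal solution maps to $[0,\infty]$ with $\inf c=0$. Let $J_c$ be the lower semicontinuous envelope of
\[
\phi\mapsto\inf\{c(\Gamma)+\En(f):\ \Gamma f=\phi\},
\]
the infimum being over both $\Gamma$ and $f$. Under C1 and C2 we have $J_c\ge I$, so $J_c$ is good.

\begin{theorem}\label{ThAll}
Grant C1 and C2.
\begin{enumerate}
\item[(a)] For every admissible family, every sequence $\epsilon_n\to0$ has a subsequence along which the large deviation principle holds with rate function $J_c$ for some weight $c$.
\item[(b)] For every weight $c$ there is an admissible family that satisfies the large deviation principle with rate function $J_c$. It can be chosen so that $x_\epsilon=x$ and so that strong existence and pathwise uniqueness hold for \eqref{SDE}.
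\end{enumerate}
\end{theorem}

We use Schilder's theorem, the contraction principle, and the following facts on Polish spaces \citep[Sections 4.1, 4.2 and 5.2]{DZ}. Rate functions are unique. An exponentially tight sequence has a subsequence that satisfies the large deviation principle with a good rate function, and a sequence that satisfies such a principle is exponentially tight. Good rate functions of independent sequences add, and they are preserved under exponential equivalence.

Throughout, $w\doteq\sqrt\epsilon\,W$. We say that $\zeta^\epsilon\to0$ \emph{superexponentially} if $\epsilon\log\Prb(|\zeta^\epsilon|\ge r)\to-\infty$ for all $r>0$. A continuous $\R^d$-valued local martingale $M$ starting at zero satisfies
\begin{equation}\label{ExpIneq}
\Prb\bigl(\|M\|\ge r,\ \operatorname{tr}\langle M\rangle_T\le v\bigr)\le2d\,e^{-r^2/(2dv)}.
\end{equation}
For a symmetric Borel set $B\subset\W^m$, the Cameron-Martin formula gives
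\begin{equation}\label{CM}
\Prb(w-\hat f\in B)\ge e^{-\En(f)/\epsilon}\,\Prb(w\in B).
\end{equation}
Along a sequence $\epsilon_n\to0$ we write $X^n$, $w^n$, $b_n$, $\s_n$, $x_n$.

\begin{lemma}\label{LemSupport}
Grant C1. Let $\{X^\epsilon\}$ be admissible and let $\tau_n\le T$ be stopping times. Suppose that $(X^n_{\cdot\wedge\tau_n},w^n,\tau_n)$ satisfies the large deviation principle with good rate function $L$. If $\ell\doteq L(\phi,v,\tau)<\infty$, then $v=\hat f$ with $\En(f)\le\ell$, and $\phi$ solves \eqref{Skel} on $[0,\tau]$.
\end{lemma}

\begin{proof}
The first assertion follows from Schilder's theorem by contraction. Let $\delta>0$, and choose a step function $a$ with $\|a-\s(\cdot,\phi)\|_{L^2}<\delta$. The function
\[
R(\psi,u,\theta)\doteq\sup_{t\le\theta}\Bigl|\psi_t-x-\int_0^tb(s,\psi)\,ds-\int_0^ta_s\,du_s\Bigr|
\]
is continuous on $\W^d\times\W^m\times[0,T]$. By \eqref{Conv} and C1, there is an open neighborhood $U$ of $\phi$ such that, for $\psi\in U$ and all large $n$,
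\[
|x_n-x|+\|b_n(\cdot,\psi)-b(\cdot,\psi)\|_{L^1}\le\delta,\qquad\|\s_n(\cdot,\psi)-a\|_{L^2}\le2\delta.
\]
Apply \eqref{ExpIneq} to $\int_0^{\cdot\wedge\tau_n}(\s_n(s,X^n)-a_s)\,dw^n_s$. It shows that the open set $\{\psi\in U,\ R>\delta+r\}$ has probability at most $2d\exp(-r^2/(8d\delta^2\epsilon_n))$. By the large deviation lower bound, this set cannot contain $(\phi,v,\tau)$ if $r^2>8d\delta^2\ell$. Thus $R(\phi,v,\tau)\le\delta(1+\sqrt{8d\ell})$. Since $\|(a-\s(\cdot,\phi))f\|_{L^1}\le\delta\|f\|_{L^2}$, the claim follows as $\delta\to0$.
\end{proof}

For a non-empty compact set $K\subset\W^d$ define
\begin{equation}\label{Dist}
d_t(\psi)\doteq\min_{\phi\in K}\|\psi-\phi\|_t.
\end{equation}
This function is predictable, jointly continuous, and non-decreasing in $t$. On $[0,t]$, the path $\psi$ agrees with a path within distance $d_t(\psi)$ of $K$, namely $\phi+(\psi-\phi)_{\cdot\wedge t}$ for a minimizer $\phi$.

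\begin{lemma}\label{LemTight}
Grant C1 and C2. Then every admissible family is exponentially tight along every sequence $\epsilon_n\to0$.
\end{lemma}

\begin{proof}
Fix $N$ and take $K=K_N$ in \eqref{Dist}. By compactness there are $\rho>0$ and $\mu$ such that $\mu$ dominates $(b_n,\s_n)$ on the $2\rho$-neighborhood of $K$ for all large $n$. Let $\tau_n\doteq\inf\{t:d_t(X^n)\ge\rho\}\wedge T$. For large $n$, the drift of $X^n_{\cdot\wedge\tau_n}$ is bounded by $\mu$. Each coordinate of its martingale part is $\sqrt{\epsilon_n}$ times a Brownian motion run with a clock of speed at most $\mu$. Hence $X^n_{\cdot\wedge\tau_n}$ is exponentially tight, by Schilder's theorem and the Arzel\`a-Ascoli theorem. As $N$ is arbitrary, it remains to show that
\begin{equation}\label{Exit}
\limsup_{n\to\infty}\epsilon_n\log\Prb\bigl(d_T(X^n)\ge\rho\bigr)\le-N.
\end{equation}
Pass to a subsequence that realizes the upper limit and along which $(X^n_{\cdot\wedge\tau_n},w^n,\tau_n)$ has a good rate function $L$. On the event in \eqref{Exit}, this triple lies in the closed set $\{(\phi,v,\tau):d_\tau(\phi)\ge\rho\}$. If $L(\phi,v,\tau)\le N$, then by Lemma~\ref{LemSupport} and Lemma~\ref{LemExt}(a) in the appendix, $\phi$ agrees on $[0,\tau]$ with an element of $K_N$, so $d_\tau(\phi)=0$. Thus $L>N$ on the closed set, and \eqref{Exit} follows.
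\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAll}(a)]
By Lemma~\ref{LemTight}, pass to a subsequence along which $(X^n,w^n)$ has a good rate function $L$. Put $\kappa(\phi,f)\doteq L(\phi,\hat f)-\En(f)$. By contraction and Schilder's theorem, $\min_\phi\kappa(\phi,f)=0$ for every $f$, and $X^n$ has the good rate function
\[
J(\phi)=\inf_f\{\kappa(\phi,f)+\En(f)\}.
\]
For $a\in[0,\infty)$, the sets $\G_a(f)\doteq\{\phi:\kappa(\phi,f)\le a\}$ are therefore non-empty and compact. They are contained in $\Sol(f)$ by Lemma~\ref{LemSupport}.

Fix $t$. The past $(X^n_{\cdot\wedge t},w^n_{\cdot\wedge t})$ has a good rate function $L_t$, and it is independent of $w^n_{\cdot\vee t}-w^n_t$. Computing the joint rate function by contraction and by independence, we obtain
\[
\min\{L(\psi,\hat g):\psi=\phi\text{ on }[0,t]\}=L_t(\phi_{\cdot\wedge t},\hat g_{\cdot\wedge t})+\frac12\int_t^T|g_s|^2ds.
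\]
Hence $\min\{\kappa(\psi,g):\psi=\phi\text{ on }[0,t]\}$ depends on $g$ only through its restriction to $[0,t]$. Each $\G_a$ thus satisfies the hypothesis of Lemma~\ref{LemSel}.

Define $c(\Gamma)\doteq\sup_g\kappa(\Gamma g,g)$. Then $J(\Gamma f)\le c(\Gamma)+\En(f)$ for all $\Gamma$ and $f$. Conversely, if $a\doteq\kappa(\phi,f)<\infty$, Lemma~\ref{LemSel} applied to $\G_a$ gives a causal solution map with $\Gamma f=\phi$ and $c(\Gamma)=a$. It follows that $\min c=0$ and that $J(\phi)=\inf\{c(\Gamma)+\En(f):\Gamma f=\phi\}$. Since $J$ is lower semicontinuous, $J=J_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAll}(b)]
We feed a delayed and rounded version of the noise into a randomly chosen causal solution map, and evaluate the coefficients along the resulting path.

\emph{Step 1: a random solution of \eqref{Skel} with rate function $J_c$.}
By separability, choose $(\Gamma_j,f_j)_{j\in\N}$ with $c_j\doteq c(\Gamma_j)<\infty$ such that the points $(\Gamma_jf_j,\,c_j+\En(f_j))$ are dense in
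\[
\{(\Gamma f,\,c(\Gamma)+\En(f)):c(\Gamma)<\infty,\ f\in L^2\}\subset\W^d\times\R.
\]
Then $\inf_jc_j=0$, and for open $O\subset\W^d$,
\begin{equation}\label{Dense}
\inf_OJ_c=\inf\{c_j+\En(f_j):\Gamma_jf_j\in O\}.
\end{equation}
Let $n\doteq\lceil\epsilon^{-1/5}\rceil+2$, $h\doteq T/n$ and $t_k\doteq kh$. For $v\in\W^m$, let $Qv$ be the step function equal to $0$ on $[0,t_2]$ and to $(v_{t_k}-v_{t_{k-1}})/h$ on $(t_k,t_{k+1}]$, $2\le k<n$. For every control $f$, $Q\hat f\to f$ in $L^2$ as $\epsilon\to0$. We can therefore choose integers $j_\epsilon\to\infty$ so slowly that
\[
\gamma_\epsilon\doteq\max_{j\le j_\epsilon}\|f_j-Q\hat f_j\|_{L^2}+h\sqrt{mT}\to0.
\]
Let $\nu$ be independent of $W$, with $\Prb(\nu=j)=A_\epsilon^{-1}2^{-j}e^{-c_j/\epsilon}$ for $1\le j\le j_\epsilon$. The normalizing constant satisfies $A_\epsilon\le1$ and $\epsilon\log A_\epsilon\to0$. With $[\,\cdot\,]$ denoting rounding to a nearest point of $h\mathbb Z^m$, set
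\[
F\doteq f_\nu+[Q(w-\hat f_\nu)],\qquad Y\doteq\Gamma_\nu F.
\]
The pair $(\nu,F)$ takes countably many values, so $Y$ is a random variable. Put $\xi_k\doteq w_{t_{k+1}}-w_{t_k}$. By causality, the restriction of $Y$ to $[0,t_{k+1}]$ is a function of $\nu,\xi_1,\dots,\xi_{k-1}$.

We have $\|F-Qw\|_{L^2}\le\gamma_\epsilon$, and $2\En(Qw)/\epsilon$ is chi-squared with fewer than $mn$ degrees of freedom. For $0<\lambda<1$ this gives
\[
\E\exp\bigl(\lambda(c_\nu+\En(Qw))/\epsilon\bigr)\le A_\epsilon^{-1}(1-\lambda)^{-mn/2}.
\]
As $\epsilon n\to0$ and $\gamma_\epsilon\to0$, Chebyshev's inequality yields
\begin{equation}\label{Cost}
\limsup_{\epsilon\to0}\epsilon\log\Prb\bigl(c_\nu+\En(F)\ge a\bigr)\le-a,\qquad a\ge0.
\end{equation}
Since $J_c(Y)\le c_\nu+\En(F)$, the large deviation upper bound for $Y$ follows. On the event $\{\nu=j,\ \|w-\hat f_j\|<h^2/4\}$ the rounded term vanishes, so $Y=\Gamma_jf_j$. By \eqref{CM}, and because $h^2/\sqrt\epsilon\to\infty$, this event has probability at least $\exp(-(c_j+\En(f_j)+o(1))/\epsilon)$. The lower bound now follows from \eqref{Dense}.

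\emph{Step 2: an It\^o process close to $Y$.}
Let
\[
V_t\doteq\int_h^{t\vee h}b(s,Y)\,ds+\int_h^{t\vee h}\s(s,Y)\,dw_s.
\]
We claim that $\|x+V-Y\|\to0$ superexponentially. By \eqref{Cost} it suffices to work on the event $\{\En(F)\le N\}$, where $Y\in K_N$. Since $Y\in\Sol(F)$,
\[
\|x+V-Y\|\le\|Y-x\|_h+2\Bigl\|\int_0^\cdot\s(s,Y)(dw_s-F_s\,ds)\Bigr\|.
\]
The first term tends to zero uniformly, because $K_N$ is compact. Given $\delta>0$, cover the compact set $\{\s(\cdot,\phi):\phi\in K_N\}\subset L^2$ by finitely many balls of radius $\delta$ centered at step functions $a_i$. When $\s(\cdot,Y)$ lies in the $i$-th ball, the last norm is at most
\[
\Bigl\|\int_0^\cdot(\s(s,Y)-a_i(s))\,dw_s\Bigr\|+C_i\|w-\hat F\|+\delta\sqrt{2N},
\]
where $C_i$ depends only on $a_i$. By \eqref{ExpIneq}, the probability that $\s(\cdot,Y)$ lies in that ball and the first summand exceeds $\sqrt\delta$ is at most $2d\,e^{-1/(2d\delta\epsilon)}$. Moreover,
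\[
\|w-\hat F\|\le3\sup_{|t-s|\le h}|w_t-w_s|+\sqrt T\,\gamma_\epsilon,
\]
which tends to zero superexponentially. Letting $\delta\to0$ proves the claim.

\emph{Step 3: reading $Y$ off the trajectory.}
The coefficients in \eqref{SDE} may depend only on the solution, which need not reveal $\nu$ or the $\xi_k$. We replace these variables by copies that it does reveal.

Let $\bar x$ be the constant path at $x$. Choose a matrix $\alpha$ with $|\alpha|\le h$ such that $\s(\cdot,\bar x)+\alpha$ is not almost everywhere zero on $[0,h]$, and put
\[
Z_t\doteq x+\int_0^tb(s,\bar x)\,ds+\int_0^t(\s(s,\bar x)+\alpha)\,dw_s,\qquad t\le h.
\]
By \eqref{ExpIneq}, $\|Z-x\|_h\to0$ superexponentially. The Gaussian vector $Z_h$ has no atoms. Hence there is a Borel map $\Xi$ such that $\Xi(Z_h)=(\nu,U_1,\dots,U_{n-1})$ has independent components, with $\nu$ distributed as in Step~1 and each $U_k$ uniform on $[0,1]$.

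For $1\le k<n$ and each of the countably many possible restrictions $y$ of $Y$ to $[0,t_{k+1}]$, consider the process
\[
\zeta^{k,y}_t\doteq\int_{t_k}^tb(s,y)\,ds+\int_{t_k}^t\s(s,y)\,dw_s,\qquad t_k\le t\le t_{k+1}.
\]
It is independent of $U_k$. The transfer theorem \citep[Theorem~6.10]{Ka} provides a Borel map $\Lambda_{k,y}$ such that $(\zeta^{k,y},\Lambda_{k,y}(\zeta^{k,y},U_k))$ has the law of $(\zeta^{k,y},w_{t_{k+1}}-w_{t_k})$.

For any $\phi\in\W^d$ we now define a path $Y[\phi]$. Set $(\nu,U_1,\dots,U_{n-1})\doteq\Xi(\phi_h)$. For $k=1,\dots,n-1$ in turn, let $y$ be the path on $[0,t_{k+1}]$ that $\nu,\xi_1,\dots,\xi_{k-1}$ determine as in Step~1, and set
\[
\xi_k\doteq\Lambda_{k,y}\bigl((\phi_t-\phi_{t_k})_{t_k\le t\le t_{k+1}},U_k\bigr).
\]
Let $Y[\phi]$ be the last of these paths $y$. For $k\ge1$, its restriction to $[0,t_{k+1}]$ is a Borel function of the restriction of $\phi$ to $[0,t_k]$. We can thus continue $Z$ beyond time $h$, interval by interval, according to
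\[
dZ_t=b(t,Y[Z])\,dt+\s(t,Y[Z])\,dw_t.
\]
At stage $k$, the variable $U_k$ and the increments of $w$ on $[t_k,t_{k+1}]$ are independent of each other and of $\nu$, $U_1,\dots,U_{k-1}$ and the increments of $w$ on $[h,t_k]$. By induction on $k$, the pair $(Y[Z],Z_{\cdot\vee h}-Z_h)$ has the law of $(Y,V)$. By Steps 1 and 2, $\|Z-Y[Z]\|\to0$ superexponentially, and $Z$ satisfies the large deviation principle with rate function $J_c$.

\emph{Step 4: the coefficients.}
Choose $\eta=\eta_\epsilon\to0$ so slowly that $\epsilon\log\Prb(\|Z-Y[Z]\|\ge\eta)\to-\infty$. Let $\tau(\phi)\doteq\inf\{t\ge h:\|\phi-Y[\phi]\|_t\ge\eta\}\wedge T$, and define predictable coefficients by
\[
(b_\epsilon,\s_\epsilon)(t,\phi)\doteq\begin{cases}
(b,\s+\alpha)(t,D_h\phi)&\text{if }t\le h,\\
(b,\s)(t,Y[\phi])&\text{if }h<t\le\tau(\phi),\\
(b,\s)(t,D_h\phi)&\text{if }t>\tau(\phi).
\end{cases}
\]
If $\tau(\phi)>h$, we may replace $Y[\phi]$ in the middle line by $\phi+(Y[\phi]-\phi)_{\cdot\wedge\tau(\phi)}$, which is within $\eta$ of $\phi$. Also $\|D_h\psi-\phi\|\le\|\psi-\phi\|+\|D_h\phi-\phi\|$. Hence C1 implies both \eqref{Conv} and the domination required for admissibility.

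On each interval $[t_k,t_{k+1}]$, the alternatives that can occur are determined by the path up to time $t_k$, and there is at most one switch between them. So \eqref{SDE} with $x_\epsilon=x$ has a pathwise unique strong solution $X^\epsilon$. It equals $Z$ on the event $\{\|Z-Y[Z]\|<\eta\}$, and therefore has the rate function $J_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThLDP}]
\emph{(iii) implies (ii).} For every weight $c$ and every $\Gamma$ we have $I\le J_c\le c(\Gamma)+I_\Gamma=c(\Gamma)+I$. Hence $J_c=I$. By Theorem~\ref{ThAll}(a), every sequence $\epsilon_n\to0$ has a subsequence with rate function $I$, which gives (ii). Clearly (ii) implies (i).

\emph{(i) implies C2.} Apply (i) to the family of Remark~\ref{RemBasic}. Along some sequence, $(X^n,w^n)$ has a good rate function. That function has a zero, so $K_0\ne\emptyset$ by Lemma~\ref{LemSupport}.

Next let $\phi_j\in\Sol(f_j)$ with $\En(f_j)\le N$, $j\in\N$. We modify the same family along a sequence $\epsilon_j\downarrow0$. For $\epsilon=\epsilon_j$, evaluate $b$ and $\s$ at $\phi_j$ as long as $\|\phi-\phi_j\|_t<1/j$, and at $D_\epsilon\phi$ afterwards. As in Step~4, this defines an admissible family. If $\epsilon_j$ is small enough, \eqref{CM} gives
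\[
\Prb\bigl(\|X^{\epsilon_j}-\phi_j\|<\tfrac1j\bigr)
=\Prb\Bigl(\Bigl\|\int_0^\cdot\s(s,\phi_j)\,d(w-\hat f_j)_s\Bigr\|<\tfrac1j\Bigr)\ge\tfrac12e^{-N/\epsilon_j}.
\]
By (i), the sequence $X^{\epsilon_j}$ is exponentially tight. Hence some compact set is within $1/j$ of $\phi_j$ for all large $j$, and $(\phi_j)$ has a convergent subsequence. Thus the closed set $K_N$ is compact.

\emph{(i) implies C3.} By Lemmas \ref{LemExt}(a) and \ref{LemSel}, every $\phi\in\Sol(f)$ equals $\Gamma f$ for some causal solution map. The weight $c\equiv0$ therefore gives $J_c=I$. The weight that is zero at $\Gamma$ and infinite elsewhere gives $J_c=I_\Gamma$. By Theorem~\ref{ThAll}(b), both are rate functions of admissible families. Use the first family when $1/\epsilon\in\N$ and the second otherwise. The resulting family is admissible, so (i) and the uniqueness of rate functions give $I_\Gamma=I$.

\emph{(iv) implies (iii).} Given a causal solution map $\Gamma$, every sampled feedback has an outcome of the form $(\Gamma g,g)$, which is constructed interval by interval. Hence C4 gives $I_\Gamma\le I$. The reverse inequality holds because $I$ is lower semicontinuous.

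\emph{(iii) implies (iv).} Suppose that C4 fails for some $\phi$ and $r$. Divide $[0,T]$ into $2^n$ equal intervals and consider the following game. On each interval in turn, the first player chooses the control and the second player then continues the solution, which is possible by Lemma~\ref{LemExt}(a). The first player wins if the resulting pair satisfies $\|\psi-\phi\|<r$ and $\En(g)<I(\phi)+r$.

The first player has no winning strategy, so by backward induction the second player has one. This strategy defines an element $\Gamma$ of $\prod_{g\in L^2}\Sol(g)$ that satisfies \eqref{Causal} at the partition points and
\[
\|\Gamma g-\phi\|\ge r\quad\text{whenever}\quad\En(g)<I(\phi)+r.
\]
The elements with these two properties form a non-empty closed subset of the product, and these subsets decrease with $n$. The product is compact by Tychonoff's theorem, so they have a common element $\Gamma$. By continuity of paths, $\Gamma$ satisfies \eqref{Causal} for all $t$. But $I_\Gamma(\phi)\ge I(\phi)+r$, contrary to C3.
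\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorUnique}]
Condition C2 holds by Lemma~\ref{LemExt}(b). Any causal solution map is the unique solution map, so C3 holds as well.
\end{proof}

\begin{remark}
Under C1 and C2, every weight satisfies $I\le J_c\le\sup_\Gamma I_\Gamma$. So every admissible family obeys the upper bound with $I$ and the lower bound with $\sup_\Gamma I_\Gamma$. By Theorem~\ref{ThAll}(b), neither function can be improved at any path.
\end{remark}

\begin{remark}
Suppose that $b$, $\s$ satisfy H1 of \citet{CF} and have linear growth. Then C3 is necessary even if only families satisfying their hypotheses H2, H3 and H6 are considered. To see this, note that the metric
\[
\varrho(\phi,\psi)\doteq\|\phi-\psi\|+\sup_t\bigl(|b(t,\phi)-b(t,\psi)|+|\s(t,\phi)-\s(t,\psi)|\bigr)
\]
induces the topology of $\W^d$, and change Step~4 as follows. Evaluate $(b,\s+\alpha)$ at $\bar x$ up to time $h$, and $(b,\s)$ at $Y[\phi]$ thereafter. Whenever the path in use and $\phi$, both stopped at the current time, are at $\varrho$-distance at least $\eta$, switch to evaluating $(b,\s)$ at this stopped version of $\phi$. The new coefficients are everywhere within $\eta+h$ of $b$ and $\s$, which is H2. They therefore have linear growth. This prevents the switching times from accumulating, which gives H3, and it gives H6 as in Section~3 of their paper. Finally, $Y[Z]$ is exponentially tight. So if $\eta\to0$ slowly enough, the probability that any switch occurs is superexponentially small, and the rate function is still $J_c$.
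\end{remark}

\section{H\"older continuous coefficients}\label{SectHoelder}

We now verify the criterion for a class of degenerate systems whose limit equation need not have unique solutions. It is convenient to use continuous instead of sampled feedback.

\begin{proposition}\label{PropFeedback}
Grant C1 and C2. Let $u$ be a predictable $\R^m$-valued map such that $\psi\mapsto u(\cdot,\psi)$ is bounded and continuous from $\W^d$ into $L^2$. Then for every causal solution map $\Gamma$ there is a path $\psi$ with
\[
\psi\in\Sol(u(\cdot,\psi))\qquad\text{and}\qquad I_\Gamma(\psi)\le\En(u(\cdot,\psi)).
\]
\end{proposition}

\begin{proof}
Let $h>0$ and iterate the map $f\mapsto u(\cdot,D_h\Gamma f)$. By causality, the $k$-th and $(k+1)$-th iterates agree on $[0,kh]$, so the map has a fixed point $f^h$. The controls $f^h$ are bounded in $L^2$. By C2, $\Gamma f^h$ converges to some $\psi$ along a sequence $h\to0$. Then $f^h\to u(\cdot,\psi)$ in $L^2$, and both assertions follow.
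\end{proof}

Let $d=nm$, write points of $\R^d$ as $y=(y^1,\dots,y^n)$ with $y^i\in\R^m$, and let $b$, $\s$ be the coefficients of the chain
\begin{equation}\label{Chain}
\begin{aligned}
dX^1_t&=B_1(t,X_t)\,dt+\sqrt\epsilon\,\bar\s(t,X_t)\,dW_t,\\
dX^i_t&=\bigl(X^{i-1}_t+B_i(t,X_t)\bigr)\,dt,\qquad 2\le i\le n.
\end{aligned}
\end{equation}
We assume the following.
\begin{description}
\item[A1] The functions $B_1,\dots,B_n$ and $\bar\s$ are continuous on $[0,T]\times\R^d$ with linear growth, and $\bar\s(t,y)$ is invertible for all $t$, $y$.
\item[A2] There are exponents $\beta_{ij}>(i-1)/j$, $2\le i\le j\le n$, and constants $L_R$ such that, for $i\ge2$, all $t$ and $|y|,|z|\le R$,
\[
|B_i(t,y)-B_i(t,z)|\le L_R\sum_{j=i}^n|y^j-z^j|^{\beta_{ij}}.
\]
\end{description}

\begin{theorem}\label{ThChain}
Grant A1 and A2. Then every admissible family, and in particular every family of weak solutions of \eqref{Chain} starting at $x$, satisfies the large deviation principle with good rate function $I$.
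\end{theorem}

\begin{proof}
Conditions C1 and C2 follow from A1. We check C3 by the high-gain feedback of linear control theory. Fix a causal solution map $\Gamma$ and $\phi\in\Sol(f)$. For $\lambda\ge1$ and $\psi\in\W^d$, put $z^j\doteq\lambda^j(\psi^j-\phi^j)$. Let $\chi$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
\[
u(t,\psi)\doteq\chi(|z_t|)\,\bar\s(t,\psi_t)^{-1}\Bigl(\dot\phi^1_t-B_1(t,\psi_t)-\sum_{j=1}^n\binom njz^j_t\Bigr).
\]
Let $\psi=\psi_\lambda$ be the path given by Proposition~\ref{PropFeedback}. Then $z_0=0$ and, as long as $|z_t|\le1$,
\[
\dot z^1=-\lambda\sum_{j=1}^n\binom njz^j,\qquad
\dot z^i=\lambda z^{i-1}+\lambda^i\bigl(B_i(t,\psi_t)-B_i(t,\phi_t)\bigr),\quad i\ge2.
\]
This system has the form $\dot z=\lambda Az+r$, where $A$ is a block companion matrix whose only eigenvalue is $-1$. By A2, $|r_t|\le C\max_{i,j}\lambda^{i-j\beta_{ij}}=o(\lambda)$ as $\lambda\to\infty$. Variation of constants gives
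\[
|z_t|\le o(\lambda)\int_0^\infty|e^{\lambda As}|\,ds=o(1).
\]
For large $\lambda$, therefore, $|z|$ never reaches $1$, and $\|z\|\to0$. It follows that $\psi_\lambda\to\phi$ and that $u(\cdot,\psi_\lambda)$ converges in $L^2$ to $\bar\s(t,\phi_t)^{-1}(\dot\phi^1_t-B_1(t,\phi_t))=f_t$. By lower semicontinuity, $I_\Gamma(\phi)\le\En(f)$. This proves C3, and Theorem~\ref{ThLDP} applies.
\end{proof}

\begin{remark}
For $n=1$, Theorem~\ref{ThChain} is the classical non-degenerate case. For the kinetic system $n=2$, it asks only that $B_2$ be H\"older continuous of order greater than $1/2$, with $B_1$ and $\bar\s$ merely continuous. This is below the exponent $2/3$ in the pathwise uniqueness theorem of \citet{Ch}. In the degenerate systems of \citet{CH}, by contrast, the irregular part of the drift vanishes with $\epsilon$. We do not know whether the exponents in A2 are optimal.
\end{remark}

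\section{An application and a counterexample}

In Subsection~\ref{SectScalar} we make the criterion explicit in dimension one. In Subsection~\ref{SectCounter} we show that the large deviation principle can fail even when the coefficients do not depend on $\epsilon$.

\subsection{Scalar diffusions with vanishing dispersion coefficient}\label{SectScalar}

Let $d=m=1$, $b(t,\phi)=\bar b(\phi_t)$ and $\s(t,\phi)=\bar\s(\phi_t)$, where $\bar b,\bar\s\colon\R\to\R$ are continuous with linear growth. Then C1 and C2 hold. Put $q\doteq(\bar b^2+\bar\s^2)^{1/2}$ and $\mathcal Z\doteq\{\bar\s=0\}$. With $1/0=\infty$, consider the following condition.
\begin{description}
\item[R] For every $z\in\mathcal Z$ and every $\delta>0$,
\[
\int_z^{z+\delta}\frac{dy}{q+\bar b}=\infty\ \text{ if }\bar b(z)\le0,\qquad
\int_{z-\delta}^z\frac{dy}{q-\bar b}=\infty\ \text{ if }\bar b(z)\ge0.
\]
\end{description}

\begin{theorem}\label{ThScalar}
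Statements (i)--(iv) of Theorem~\ref{ThLDP} hold for every initial point $x\in\R$ if and only if R holds.
\end{theorem}

\begin{proof}[Proof of necessity]
By symmetry, suppose that $z\in\mathcal Z$, $\bar b(z)\le0$, and the first integral is finite. Take $x=z$. Since $q+\bar b\le2q$, the function $y\mapsto\int_z^yq^{-1}$ is finite on $[z,z+\delta]$. Its inverse $\phi$ satisfies $\dot\phi=q(\phi)$ and solves \eqref{Skel} with $f=(\bar\s/(q+\bar b))(\phi)$. Moreover,
\[
\int f^2dt=\int_z^{z+\delta}\frac{q-\bar b}{q\,(q+\bar b)}\,dy\le2\int_z^{z+\delta}\frac{dy}{q+\bar b}<\infty.
\]
By Lemma~\ref{LemExt}(a), $I$ is finite somewhere on the open set $O\doteq\{\psi:\max_t\psi_t>z\}$. Now approximate $\bar b$ and $\bar\s$ uniformly by smooth functions with the same values at $z$. The corresponding diffusions form an admissible family, and by the comparison theorem they stay in $(-\infty,z]$. So the lower bound with rate function $I$ fails for $O$.
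\end{proof}

\begin{proof}[Proof of sufficiency]
Since $\bar\s^2=(q+\bar b)(q-\bar b)$, the arithmetic-geometric mean inequality gives $\bar b+\bar\s f\le\frac12(q+\bar b)(1+f^2)$. If $\phi\in\Sol(f)$ moves from $z$ to $z+\delta$ during $[s,t]$, then for every $\gamma>0$,
\[
\int_z^{z+\delta}\frac{dy}{q+\bar b+\gamma}=\int_s^t\frac{\dot\phi_r\,dr}{(q+\bar b)(\phi_r)+\gamma}\le\frac T2+\En(f).
\]
Letting $\gamma\to0$, and arguing symmetrically for downward moves, we obtain from R:
\begin{itemize}
\item[$(*)$] After visiting $z\in\mathcal Z$, a solution of \eqref{Skel} stays in $(-\infty,z]$ if $\bar b(z)\le0$, and in $[z,\infty)$ if $\bar b(z)\ge0$.
\end{itemize}
In particular, solutions are absorbed at the zeros of $q$.

Fix a causal solution map $\Gamma$ and $\phi\in\Sol(f)$. We must show that $\phi$ belongs to the compact set $A\doteq\{I_\Gamma\le\En(f)\}$. If $q(x)=0$, then $\phi=\Gamma f$ and we are done. Otherwise, let $T_0$ be the first time at which $q(\phi_t)=0$, with $T_0\doteq T$ if there is none. It suffices to find, for each $T'<T_0$, an element of $A$ that equals $\phi$ on $[0,T']$. Indeed, a limit point of these elements as $T'\uparrow T_0$ equals $\phi$ on $[0,T_0]$, and hence everywhere by absorption.

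Choose $\beta>0$ such that $q>2\beta$ on $\phi([0,T'])$, and let $0<\delta<\beta$. Since $\partial\mathcal Z$ is nowhere dense, there are locally finite grids $P\subset\R\setminus\partial\mathcal Z$ of arbitrarily small mesh. Let $s_0\doteq0$, and let $s_{i+1}$ be the first time after $s_i$ at which $\phi$ is in $P\setminus\{\phi_{s_i}\}$, or $T'$ if that comes earlier. This divides $[0,T']$ into finitely many steps. Put $y_i\doteq\phi_{s_i}$. During step $i$, the path stays in the closed interval $V_i$ between the nearest grid points strictly below and above $y_i$. Take the mesh so small that each $V_i$ has length at most $\delta$, and that on each $V_i$ we have $q\ge2\beta$ and $\bar\s$ oscillates by at most $\delta$.

We modify the path, keeping every step during which it avoids $\mathcal Z$. For any other step, $|\bar\s|\le\delta$ and hence $|\bar b|\ge\beta$ on $V_i$. By symmetry, assume $\bar b\ge\beta$ there. For $s_i\le s\le s'\le s_{i+1}$,
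\begin{equation}\label{Time}
\Bigl|s'-s-\int_{\phi_s}^{\phi_{s'}}\frac{dy}{\bar b}\Bigr|\le\frac\delta\beta\int_s^{s'}|f_t|\,dt.
\end{equation}
If this is the last step, delete it. If not, and $y_{i+1}>y_i$, replace it by the solution of $\dot y=\bar b(y)$ from $y_i$ to $y_{i+1}$. If $y_{i+1}<y_i$, delete the part before the last visit to $y_i$. What remains then lies in $[y_{i+1},y_i]$ and avoids $\mathcal Z$: by $(*)$ there is no point of $\mathcal Z$ in $(y_{i+1},y_i]$, and $y_{i+1}\notin\partial\mathcal Z$.

Concatenate the pieces to a path $\eta$ on an interval $[0,T'']$. By \eqref{Time}, the changes in the durations of the steps add up to at most $\delta(1+\|f\|_{L^1})/\beta$ in absolute value. Since each new step stays in $V_i$, we get $T''\to T'$ and $\|\eta-\phi\|_{T'\wedge T''}\to0$ as $\delta\to0$. In particular, $T''\le T$ for small $\delta$.

On the time intervals occupied by retained pieces of $\phi$, let
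\[
u(t,\psi)\doteq\frac{\dot\eta_t-\bar b(\psi_t)}{\bar\s(\psi_t)}
\]
for $\psi_t$ near $\eta_t$, cut off continuously so that $u$ vanishes outside a small neighborhood of $\eta_t$. Let $u\doteq0$ at all other times. Every $\psi\in\Sol(u(\cdot,\psi))$ equals $\eta$ on $[0,T'']$. On the retained pieces this holds because $\dot\psi=\dot\eta$ while $\psi$ is near $\eta$. On the inserted pieces it holds because $\dot y=\bar b(y)$ has unique solutions where $\bar b\ne0$. Consequently $u(\cdot,\psi)$ consists of time shifts of disjoint pieces of $f$, and $\En(u(\cdot,\psi))\le\En(f)$. Proposition~\ref{PropFeedback} now gives an element of $A$ that equals $\eta$ on $[0,T'']$. A limit point as $\delta\to0$ equals $\phi$ on $[0,T']$, as required.
\end{proof}

\begin{remark}
If $\bar b(z)>0$, then $q-\bar b=\bar\s^2/(q+\bar b)$ near $z$, so R asks only that $\int_{z-\delta}^z\bar\s^{-2}dy=\infty$. This follows from the Yamada-Watanabe condition. Theorem~\ref{ThScalar} thus covers the positive diffusions of \citet[Section~4.2]{CF}, which go back to \citet{BC}, with no Lipschitz assumption and for every initial point, including zero. For $\bar\s(y)=|y|^\gamma$ with $0<\gamma\le1$ and $\bar b(0)\ne0$, condition R holds exactly when $\gamma\ge1/2$.
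\end{remark}

\subsection{A well-posed system without large deviation principle}\label{SectCounter}

Let $T=1$. For a bounded smooth function $g\ge0$ on $\R$, consider the following system in $\R^3$, started at the origin:
\begin{equation}\label{Counter}
\begin{gathered}
dU_t=\sqrt\epsilon\,dW^1_t,\qquad dV_t=-2\sqrt\epsilon\,U_t\,dW^1_t,\\
dY_t=g(U_t^2+V_t)\,dt+\sqrt{\epsilon|Y_t|}\,dW^2_t.
\end{gathered}
\end{equation}
It has the form \eqref{IntroSDE}, with continuous coefficients of linear growth. It therefore satisfies H1, H2 and H6 of \citet{CF}.

\begin{theorem}\label{ThCounter}
Strong existence and pathwise uniqueness hold for \eqref{Counter}. For a suitable $g$, the solutions do not satisfy the large deviation principle with any rate function.
\end{theorem}

\begin{proof}
By It\^o's formula, $U_t^2+V_t=\epsilon t$. So $Y$ solves a scalar equation with deterministic drift $g(\epsilon t)$. By \citet{YW} it has a pathwise unique strong solution, and this solution is non-negative.

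Let $s_1\doteq1/8$ and $s_{k+1}\doteq s_k^2$. Let $\chi\colon\R\to[0,1]$ be smooth, supported in $(1/8,1)$ and equal to $1$ on $[1/4,1/2]$. The function
\[
g(s)\doteq\sum_{k\ge1}e^{-1/s_k}\chi(s/s_k)
\]
is smooth and bounded, and its summands have disjoint supports. For $\epsilon=s_k/8$,
\[
\Prb(Y_1>1)\le\E Y_1=\int_0^1g(\epsilon t)\,dt\le e^{-1/s_k^2}.
\]
Hence $\epsilon\log\Prb(Y_1>1)\to-\infty$ along this sequence. If the large deviation principle held, its rate function would be infinite on the open set $\{Y_1>1\}$. The upper bound would then give
\begin{equation}\label{Contra}
\lim_{\epsilon\to0}\epsilon\log\Prb(Y_1\ge2)=-\infty.
\end{equation}

Put $\theta_t\doteq\epsilon(1-t)/2$ and $v_t\doteq\lambda/(1+\lambda\theta_t)$ for $\lambda>0$, so that $\dot v=\epsilon v^2/2$. By It\^o's formula, $\exp(-v_tY_t-\int_t^1g(\epsilon s)v_s\,ds)$ is a bounded martingale. Therefore
\[
\E e^{-\lambda Y_1}=\exp\Bigl(-\int_0^1g(\epsilon t)v_t\,dt\Bigr)=\exp\Bigl(-\int_0^\infty(1-e^{-\lambda y})\,\Pi(dy)\Bigr),
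\]
where $\Pi$ has the density $y\mapsto\int_0^1g(\epsilon t)\theta_t^{-2}e^{-y/\theta_t}dt$. Thus $Y_1$ is distributed as the sum of the points of a Poisson process with intensity $\Pi$, and $\Prb(Y_1\ge2)\ge1-e^{-\Pi[2,\infty)}$. For $\epsilon=s_k$,
\[
\Pi[2,\infty)\ge\int_{1/4}^{1/2}e^{-1/\epsilon}\,\theta_t^{-1}e^{-2/\theta_t}\,dt\ge\tfrac14e^{-9/\epsilon}.
\]
This contradicts \eqref{Contra}.
\end{proof}

\appendix
\section{Appendix}

The first lemma takes the place of growth conditions. Its proof combines Tonelli's delay scheme with the connectedness argument of Kneser's theorem.

\begin{lemma}\label{LemExt}
Grant C1.
\begin{enumerate}
\item[(a)] Suppose that C2 holds, and let $f\in L^2$. Then every solution of \eqref{Skel} on an interval $[0,t]$ extends to an element of $\Sol(f)$.
\item[(b)] If $\Sol(f)$ is a singleton for every $f$, then C2 holds.
\end{enumerate}
\end{lemma}

\begin{proof}
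Let $C\subset L^2$ be closed, bounded and convex, and suppose that $K\doteq\bigcup_{f\in C}\Sol(f)$ is non-empty and compact. Define $d_t$ by \eqref{Dist}, and choose $\rho>0$ such that $(b,\s)$ is dominated on the $2\rho$-neighborhood of $K$. Let $\chi\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Put
\[
\Phi(\psi,f)\doteq x+\int_0^\cdot\chi(d_s(\psi))\bigl(b(s,\psi)+\s(s,\psi)f_s\bigr)\,ds,
\]
and call $\psi$ a \emph{truncated solution} if $\psi=\Phi(\psi,f)$. The truncated coefficients are dominated on all of $\W^d$. So, for controls in a bounded set with the weak topology, $\Phi$ is continuous and has relatively compact range.

For $h>0$ and $e\in\W^d$ with $e_0=0$, the equation
\begin{equation}\label{Tonelli}
\psi=\Phi(D_h\psi,f)+e
\end{equation}
has a unique solution. It is obtained by finitely many iterations and thus depends continuously on $(f,e)$. If $h\to0$, $e\to0$ and the controls converge weakly, these solutions have limit points, and each limit point is a truncated solution for the limit control. We draw two conclusions.

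First, a truncated solution $\psi$ on $[0,t']$, for any control $f$, extends to one on $[0,T]$. Indeed, with $e\doteq(\psi-\Phi(D_h\psi,f))_{\cdot\wedge t'}$, the solution of \eqref{Tonelli} equals $\psi$ on $[0,t']$, and $e\to0$ as $h\to0$. The case $t'=0$ shows that truncated solutions exist.

Second, every truncated solution with control in $C$ lies in $K$. This is clear if $d_T(\psi)\le\rho$, for then $\psi$ solves \eqref{Skel}. Suppose that $\psi^1$ is a truncated solution with control $f^1\in C$ and $d_T(\psi^1)>\rho$. Take $\psi^0\in K$ with control $f^0\in C$, and set $e^i\doteq\psi^i-\Phi(D_h\psi^i,f^i)$. As $(f,e)$ runs along the segment from $(f^0,e^0)$ to $(f^1,e^1)$, the solution of \eqref{Tonelli} moves continuously from $\psi^0$ to $\psi^1$. One of these solutions has $d_T=\rho$. Letting $h\to0$ along a subsequence, we obtain a truncated solution with control in $C$ and $d_T=\rho$. But such a solution lies in $K$, a contradiction.

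For (a), take $C=\{g:\En(g)\le\En(f)\}$. Let $\psi$ solve \eqref{Skel} on $[0,t]$, and let $t'\le t$ be maximal with $d_{t'}(\psi)\le\rho$. The restriction of $\psi$ to $[0,t']$ extends to a truncated solution with control $f$. This extension lies in $K$, and hence in $\Sol(f)$. Moreover $d_{t'}(\psi)=0$, which forces $t'=t$.

For (b), write $\Sol(f)=\{\Gamma f\}$. Let $f_n\to f$ weakly, and take $C=\{f\}$. Choose truncated solutions $\psi_n$ with controls $f_n$. They form a relatively compact sequence whose only possible limit point is $\Gamma f$. Hence $d_T(\psi_n)\le\rho$ for large $n$, and $\Gamma f_n=\psi_n\to\Gamma f$. Each $K_N$ is thus a continuous image of a weakly compact ball.
\end{proof}

The second lemma is a known selection principle from differential games; cf.\ \citet{CP}. We include the short proof.

\begin{lemma}\label{LemSel}
Let $\G(f)\subset\Sol(f)$, $f\in L^2$, be compact sets with the following property: if $\phi\in\G(f)$ and $g=f$ a.e.\ on $[0,t]$, then some $\psi\in\G(g)$ equals $\phi$ on $[0,t]$. Let $\phi_0\in\G(f_0)$. Then there is a causal solution map $\Gamma$ with $\Gamma f_0=\phi_0$ and $\Gamma f\in\G(f)$ for all $f$.
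\end{lemma}

\begin{proof}
Consider selections of $\G$ that are defined on a subset of $L^2$, satisfy \eqref{Causal} there, and send $f_0$ to $\phi_0$. By Zorn's lemma there is a maximal one, $\Gamma$, with domain $D$. Suppose that $g\notin D$. For $f\in D$, let $t(f)$ be the largest $t$ such that $f=g$ a.e.\ on $[0,t]$. Choose $f_n\in D$ with $t(f_n)\to\sup_Dt(\cdot)$, and $\psi_n\in\G(g)$ equal to $\Gamma f_n$ on $[0,t(f_n)]$. Let $\psi\in\G(g)$ be a limit point of $(\psi_n)$. For every $f\in D$ we have $\Gamma f=\Gamma f_n=\psi_n$ on $[0,t(f)\wedge t(f_n)]$, and hence $\Gamma f=\psi$ on $[0,t(f)]$. Setting $\Gamma g\doteq\psi$ contradicts maximality.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Baldi and Caramellino(2011)]{BC}
P.~Baldi and L.~Caramellino. General Freidlin-Wentzell large deviations and positive diffusions. \emph{Statist. Probab. Lett.}, 81:1218--1229, 2011.

\bibitem[Cardaliaguet and Plaskacz(2000)]{CP}
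P.~Cardaliaguet and S.~Plaskacz. Invariant solutions of differential games and Hamilton-Jacobi-Isaacs equations for time-measurable Hamiltonians. \emph{SIAM J. Control Optim.}, 38:1501--1520, 2000.

\bibitem[Chaudru de Raynal(2017)]{Ch}
P.-E. Chaudru de Raynal. Strong existence and uniqueness for degenerate SDE with H\"older drift. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:259--286, 2017.

\bibitem[Cheng and Huang(2018)]{CH}
L.~Cheng and X.~Huang. Large deviations principle for SDEs with Dini continuous drifts. arXiv:1812.03331, 2018.

\bibitem[Chiarini and Fischer(2014)]{CF}
A.~Chiarini and M.~Fischer. On large deviations for small noise It\^o processes. \emph{Adv. in Appl. Probab.}, 46:1126--1147, 2014. arXiv:1212.3223.

\bibitem[Conforti et~al.(2014)]{CDD}
G.~Conforti, S.~De~Marco, and J.-D. Deuschel. On small-noise equations with degenerate limiting system arising from volatility models. arXiv:1404.4464, 2014.

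\bibitem[Dembo and Zeitouni(1998)]{DZ}
A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.

\bibitem[Donati-Martin et~al.(2004)]{DRYZ}
C.~Donati-Martin, A.~Rouault, M.~Yor, and M.~Zani. Large deviations for squares of Bessel and Ornstein-Uhlenbeck processes. \emph{Probab. Theory Related Fields}, 129:261--289, 2004.

\bibitem[Feng and Kurtz(2006)]{FK}
J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem[Freidlin and Wentzell(1998)]{FW}
M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 2nd edition, 1998.

\bibitem[Friz and Takano(2026)]{FT}
P.~K. Friz and R.~Takano. Large deviations for fractional SDEs in the Matsuda-Mayorcas regime. arXiv:2612.24535, 2026.

\bibitem[Jacquier and Pannier(2022)]{JP}
A.~Jacquier and A.~Pannier. Large and moderate deviations for stochastic Volterra systems. \emph{Stochastic Process. Appl.}, 149:142--187, 2022. arXiv:2004.10571.

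\bibitem[Kallenberg(2002)]{Ka}
O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, 2nd edition, 2002.

\bibitem[Krasovskii and Subbotin(1988)]{KS}
N.~N. Krasovskii and A.~I. Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem[Puhalskii(2004)]{Pu}
A.~A. Puhalskii. On some degenerate large deviation problems. \emph{Electron. J. Probab.}, 9:862--886, 2004.

\bibitem[Theewis and Veraar(2026)]{TV}
E.~Theewis and M.~Veraar. Large deviations for SPDEs in maximal regularity spaces. arXiv:2612.41178, 2026.

\bibitem[Yamada and Watanabe(1971)]{YW}
T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
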